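\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\eqd}{\stackrel{\mathrm d}=}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trans}{\mathsf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the quadratic Wasserstein formula\\
for elliptical distributions}
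\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and R\"uschendorf showed that the squared quadratic Wasserstein distance
between two elliptical distributions is the Bures--Wasserstein expression plus
the cost of a weighted transport problem between Dirichlet block radii, and that
optimal couplings of the block radii lift to optimal couplings of the elliptical
laws. We give a shorter proof of this theorem in full generality. The lift is a
random linear isometry. It therefore commutes with radial rescaling, and its
marginals can be read off from the Gaussian case. One chain of estimates then
gives both the formula and the optimality of the lift. The proof needs no
intermediate transport problem, no independence analysis of the blocks of a
spherical vector, and no existence theorem for optimal couplings.
\end{abstract}

\section{Introduction}\label{sec:intro}

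Let $P_0$ and $P_1$ be probability measures on $\R^d$ with finite second
moments. Their quadratic Wasserstein distance is given by the least mean squared
displacement
\[
W_2^2(P_0,P_1):=\inf\bigl\{\E\norm{X_0-X_1}^2: X_0\sim P_0,\ X_1\sim P_1\bigr\}.
\]
If $P_i=N(m_i,\Sigma_i)$, $i=0,1$, this infimum equals
$\norm{m_0-m_1}^2+d_{\BW}^2(\Sigma_0,\Sigma_1)$, where
\begin{equation}\label{eq:bures}
d_{\BW}^2(\Sigma_0,\Sigma_1):=\tr\Sigma_0+\tr\Sigma_1-2\tr K,
\qquad
K:=\bigl(\Sigma_0^{1/2}\Sigma_1\Sigma_0^{1/2}\bigr)^{1/2};
\end{equation}
see \cite{DL,OP,GS}. Gelbrich \cite{Gel} proved that the Gaussian value is a
lower bound for all laws with these means and covariances, and that elliptical
laws with the same radial distribution attain it. For a group-theoretic account
of such equality cases, see Ta\c{s}kesen \cite{Tas}.

For spherical laws with different radial distributions, it is optimal to keep
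the direction and to couple the radii monotonically; see Cuesta-Albertos,
R\"uschendorf and Tuero-D\'iaz \cite{CRT}. For general elliptical laws, Wong
\cite[Section~8, Question~2]{SM} gave an upper bound and asked for a lower bound
that takes the radial laws into account.

\subsubsection*{Spectral reduction}

Ansari and R\"uschendorf \cite[Theorem~3.1]{AR} identified the excess over
Gelbrich's bound. For elliptical $P_0$ and $P_1$, they proved that
\begin{equation}\label{eq:intro}
W_2^2(P_0,P_1)=\norm{m_0-m_1}^2+d_{\BW}^2(\Sigma_0,\Sigma_1)
+\cW_{2,\bm\kappa}^2(\beta_0,\beta_1).
\end{equation}
Here $\beta_i$ is the joint law of the lengths of the components of a
standardized vector in the eigenspaces of $K$, and the last term is a quadratic
transport cost weighted by the eigenvalues. They also showed that an optimal
coupling of $\beta_0$ and $\beta_1$ becomes an optimal coupling of $P_0$ and
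$P_1$ when a common uniform direction is attached in each eigenspace.

Their proof, the only one we know of, has two stages. The first passes to a
weighted transport problem between spherical laws on $\R^d$
\cite[Proposition~2.3]{AR}, and the second reduces that problem to the block
radii \cite[Proposition~2.5]{AR}. The second stage uses the existence of an
optimal coupling, four assertions on the laws and the independence of the block
lengths and block directions of a uniform vector \cite[Lemma~B.1]{AR}, and a
computation of the block-radius law \cite[Lemma~B.2]{AR}. This stage can also be
viewed as an instance of the isometry between the invariant measures of a compact
group and the measures on its orbit space; see Lott and Villani \cite{LV} and
Galaz-Garc\'ia, Kell, Mondino and Sosa \cite{GKMS}. That route needs the general
theory of lifts of transport plans, and the laws $\beta_i$ must still be
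identified.

\subsubsection*{Simplified proof}

We do not split a spherical vector into lengths and directions. We start from
independent directions and regard them as the columns of a random matrix $V$.
This matrix is an isometry, and it maps a vector $\rho$ of independent
chi variables to a standard Gaussian vector $G$. Hence
\begin{equation}\label{eq:key}
V\Bigl(R\,\frac{\rho}{\norm\rho}\Bigr)=R\,\frac{G}{\norm G}
\end{equation}
for every radial variable $R$. The vector in parentheses has the block-radius
law, and the right-hand side has the spherical law. This one identity takes the
place of Lemmas~B.1 and~B.2 of \cite{AR}, because the required independence now
holds by construction. We then compare the elliptical problem directly with the
block-radius problem. A single chain of estimates, valid for every coupling and
exact for every lift, takes the place of the two propositions.

The original proof is already elementary, and our contribution is a route with
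fewer steps rather than a new principle. The theorem, the choice of covariance
factors, the lift, and the blockwise use of the Cauchy--Schwarz inequality are
taken from \cite{AR}. The block representation of spherical laws expressed by
\eqref{eq:key} is classical, see \cite{CHS} and \cite[Chapter~2]{FKN}. So is the
use of Gaussian vectors to derive it, which also appears in \cite{AR}. We assume
none of these results.

\subsubsection*{Organization of the paper}

Section~\ref{sec:frame} fixes the notation and states the only lemma.
Section~\ref{sec:main} contains the theorem. It also recovers the lower and upper
bounds of \cite{AR}, which shows that the omitted steps are not needed for them
either. Two textbook facts are recalled in Appendix~\ref{app:aux}, and the proofs
are given in Appendix~\ref{app:proofs}.

\section{Mathematical framework}\label{sec:frame}

Fix $d\geq1$, and let $\cR_d$ be the set of probability measures on
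$\R_+=[0,\infty)$ with second moment $d$. For $\nu\in\cR_d$, put
$\eta_\nu:=\law(RU)$, where $R\sim\nu$ and $U$ is an independent uniform vector
on the unit sphere of $\R^d$. The law $\eta_\nu$ is orthogonally invariant with
second moment $d$, so it has mean $0$ and covariance $I_d$. For $m\in\R^d$ and
positive definite $\Sigma$, the associated elliptical law is
\begin{equation}\label{eq:elliptical}
\cE_2(m,\Sigma,\nu):=\law(m+AZ),\qquad Z\sim\eta_\nu,\quad
A\in\R^{d\times d},\quad AA^\trans=\Sigma.
\end{equation}
Every such factor $A$ gives the same law, since $\Sigma^{-1/2}A$ is orthogonal.

\subsection{Bures alignment}

Let $P_i=\cE_2(m_i,\Sigma_i,\nu_i)$, $i=0,1$, and let $K$ be the \emph{Bures
matrix} in \eqref{eq:bures}. As in \cite{AR}, set $A_0:=\Sigma_0^{1/2}$ and
$A_1:=\Sigma_0^{-1/2}K$. These matrices are invertible, and
$K^2=\Sigma_0^{1/2}\Sigma_1\Sigma_0^{1/2}$ gives
\begin{equation}\label{eq:factors}
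A_0A_0^\trans=\Sigma_0,\qquad A_1A_1^\trans=\Sigma_1,\qquad A_0^\trans A_1=K.
\end{equation}
By \eqref{eq:elliptical}, the couplings of $P_0$ and $P_1$ are therefore exactly
the pairs
\begin{equation}\label{eq:couplings}
(X_0,X_1)=(m_0+A_0Z_0,\ m_1+A_1Z_1)
\qquad\text{with } Z_0\sim\eta_{\nu_0},\ Z_1\sim\eta_{\nu_1}.
\end{equation}

\subsection{Dirichlet block radii and their lift}\label{sec:lift}

Let $\R^d=E_1\oplus\cdots\oplus E_k$ be an orthogonal decomposition, with
dimensions $n_j\geq1$ and orthogonal projections $\pi_j$. The \emph{block radii}
of $z\in\R^d$ are $p(z):=(\norm{\pi_1z},\ldots,\norm{\pi_kz})$. For
$\nu\in\cR_d$, put
\[
\beta_\nu:=\law\bigl(R\sqrt{D_1},\ldots,R\sqrt{D_k}\bigr),
\qquad R\sim\nu,\quad
D\sim\mathrm{Dirichlet}\bigl(\tfrac{n_1}2,\ldots,\tfrac{n_k}2\bigr),\quad
R\perp D.
\]
Let $V$ be the random $d\times k$ matrix with independent columns
$V_1,\ldots,V_k$, where $V_j$ is uniform on the unit sphere of $E_j$. The
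\emph{lift} of $r\in\R_+^k$ is $Vr=\sum_jr_jV_j$. Since $V_j$ is a unit vector in
$E_j$, we have
\begin{equation}\label{eq:isometry}
\pi_jVr=r_jV_j,\qquad p(Vr)=r,\qquad \norm{Vr}=\norm r.
\end{equation}

\begin{lemma}[Law of the lift]\label{lem:lift}
If $r\sim\beta_\nu$ is independent of $V$, then $Vr\sim\eta_\nu$. Consequently,
$p(Z)\sim\beta_\nu$ whenever $Z\sim\eta_\nu$.
\end{lemma}

\section{Main results}\label{sec:main}

From now on, $E_1,\ldots,E_k$ are the eigenspaces of $K$, with eigenvalues
$\kappa_1>\cdots>\kappa_k>0$, so that $K=\sum_j\kappa_j\pi_j$. We write
$\beta_i:=\beta_{\nu_i}$ and consider the reduced problem
\begin{equation}\label{eq:reduced}
\cW_{2,\bm\kappa}^2(\beta_0,\beta_1)
:=\inf\Bigl\{\E\sum_{j=1}^k\kappa_j(r_j-s_j)^2:
r\sim\beta_0,\ s\sim\beta_1\Bigr\}.
\end{equation}

\subsection{Representation of the transport cost}

\begin{theorem}[Exact cost and optimal lifts, {\cite[Theorem~3.1]{AR}}]
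\label{thm:main}
Let $P_i=\cE_2(m_i,\Sigma_i,\nu_i)$ with $m_i\in\R^d$, $\Sigma_i$ positive
definite, and $\nu_i\in\cR_d$, $i=0,1$. Then
\begin{equation}\label{eq:main}
W_2^2(P_0,P_1)=\norm{m_0-m_1}^2+d_{\BW}^2(\Sigma_0,\Sigma_1)
+\cW_{2,\bm\kappa}^2(\beta_0,\beta_1).
\end{equation}
Further, let $(r,s)$ be any optimal coupling in \eqref{eq:reduced}, taken
independent of $V$. Then
\begin{equation}\label{eq:lifted}
X_0:=m_0+\Sigma_0^{1/2}\,Vr,\qquad X_1:=m_1+\Sigma_0^{-1/2}K\,Vs
\end{equation}
have the laws $P_0$ and $P_1$, and $\E\norm{X_0-X_1}^2=W_2^2(P_0,P_1)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The radial laws may have atoms, also at the origin. This needs no separate
treatment, because the proof never divides by a block radius.
\item The proof contains one inequality, namely \eqref{eq:cs}. Its equality case
shows that a coupling \eqref{eq:couplings} is optimal if and only if
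$(p(Z_0),p(Z_1))$ is optimal in \eqref{eq:reduced} and
$\ip{\pi_jZ_0}{\pi_jZ_1}=\norm{\pi_jZ_0}\norm{\pi_jZ_1}$ almost surely for all
$j$. This description of all optimal couplings is implicit in
\cite[Section~2.3]{AR}.
\item The last term in \eqref{eq:main} vanishes if $\nu_0=\nu_1$, and it equals
$\lambda W_2^2(\nu_0,\nu_1)$ if $K=\lambda I_d$. Thus Gelbrich's formula and the
formula for spherical laws are special cases. Neither is used in the proof.
\end{enumerate}
\end{remark}

\subsection{Bounds for the generator effect}

This subsection is not needed for Theorem~\ref{thm:main}. Following \cite{AR}, we
call $\Gamma:=\cW_{2,\bm\kappa}^2(\beta_0,\beta_1)$ the \emph{generator effect}.
Put $\kappa_{k+1}:=0$ and $d_j:=n_1+\cdots+n_j$. For $1\leq q\leq d$, let
\[
\Delta_q:=W_2^2\bigl(\law(R_0\sqrt{B_q}),\law(R_1\sqrt{B_q})\bigr),
\]
where $B_q\sim\mathrm{Beta}(q/2,(d-q)/2)$ is independent of $R_i\sim\nu_i$, and
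$B_d:=1$.

\begin{corollary}[Lower and upper bounds, {\cite[Theorems~3.6 and~3.8]{AR}}]
\label{cor:bounds}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\Gamma\geq\sum_{j=1}^k(\kappa_j-\kappa_{j+1})\Delta_{d_j}$. If
$k\geq2$ and $\nu_0\neq\nu_1$, this sum is strictly larger than its last term
$\kappa_kW_2^2(\nu_0,\nu_1)$.
\item Let $\R^d=F_1\oplus\cdots\oplus F_\ell$ be an orthogonal decomposition into
nonzero $K$-invariant subspaces, and let $w_h:=\tr(K|_{F_h})/\dim F_h$. If
$(r,s)$ is any coupling of the laws $\beta_{\nu_0}$ and $\beta_{\nu_1}$ formed
from this decomposition, then
$\Gamma\leq\sum_{h=1}^\ell w_h\,\E(r_h-s_h)^2$.
\end{enumerate}
\end{corollary}

The sum in (i) is the bound $L_K$ of \cite{AR}, with the eigenvalues listed in
the opposite order. In (ii), the choice $\ell=1$ with comonotone radii gives
Wong's bound. Grouping consecutive eigenvectors, using the Knothe--Rosenblatt
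coupling, and minimizing over the groupings gives the bound $U_K$ of \cite{AR}.

\appendix

\section{Auxiliary results}\label{app:aux}

We write $\chi_n$ for the law on $\R_+$ with density proportional to
$t^{n-1}e^{-t^2/2}$, that is, the law of the square root of a chi-squared
variable with $n$ degrees of freedom.

\subsection{Polar form of the Gaussian distribution}\label{app:polar}

In polar coordinates, the standard Gaussian measure on a Euclidean space $E$ of
dimension $n\geq1$ is proportional to
$t^{n-1}e^{-t^2/2}\,\mathrm dt\,\sigma(\mathrm dv)$, where $\sigma$ is the
uniform law on the unit sphere of $E$ (two points if $n=1$). Hence a $\chi_n$
variable times an independent uniform unit vector is standard Gaussian on $E$. In
particular, the direction of a standard Gaussian vector is uniform.

\subsection{Dirichlet distribution}\label{app:dirichlet}

If $\rho=(\rho_1,\ldots,\rho_k)$ has independent entries
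$\rho_j\sim\chi_{n_j}$, then
\[
\bigl(\rho_1^2,\ldots,\rho_k^2\bigr)/\norm\rho^2
\sim\mathrm{Dirichlet}\bigl(\tfrac{n_1}2,\ldots,\tfrac{n_k}2\bigr).
\]
This is the usual construction of the Dirichlet law \cite[Chapter~49]{KBJ} and
may be taken as its definition. For $k=1$ it gives the constant $1$, and for
$k=2$ the first entry has the law $\mathrm{Beta}(n_1/2,n_2/2)$.

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:frame}}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
By Section~\ref{app:dirichlet}, we may take $r=R\rho/\norm\rho$, where
$R\sim\nu$, the $\rho_j\sim\chi_{n_j}$, and $V$ are all independent. By
Section~\ref{app:polar}, the vectors $\rho_jV_j$ are independent standard
Gaussian vectors on the spaces $E_j$. Their sum $G:=V\rho$ is therefore standard
Gaussian on $\R^d$ and independent of $R$. Since $\norm G=\norm\rho$, we obtain
$Vr=RG/\norm G\sim\eta_\nu$. The second claim follows from $p(Vr)=r$.
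\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write an arbitrary coupling of $P_0$ and $P_1$ in the form \eqref{eq:couplings},
and put $r:=p(Z_0)$ and $s:=p(Z_1)$. By Lemma~\ref{lem:lift}, $(r,s)$ is a
coupling of $\beta_0$ and $\beta_1$. The $Z_i$ are centered with covariance
$I_d$, so \eqref{eq:factors} and the Cauchy--Schwarz inequality in each term of
$\ip{Z_0}{KZ_1}=\sum_j\kappa_j\ip{\pi_jZ_0}{\pi_jZ_1}$ give
\begin{align}
\E\norm{X_0-X_1}^2
&=\norm{m_0-m_1}^2+\tr\Sigma_0+\tr\Sigma_1-2\,\E\ip{Z_0}{KZ_1}
\label{eq:expand}\\
&\geq\norm{m_0-m_1}^2+\tr\Sigma_0+\tr\Sigma_1
-2\,\E\sum\nolimits_j\kappa_jr_js_j
\label{eq:cs}\\
&=\norm{m_0-m_1}^2+d_{\BW}^2(\Sigma_0,\Sigma_1)
+\E\sum\nolimits_j\kappa_j(r_j-s_j)^2.
\label{eq:value}
\end{align}
The last step uses $\E r_j^2=\E s_j^2=\tr\pi_j=n_j$ and
$\sum_j\kappa_jn_j=\tr K$.

Conversely, let $(r,s)$ be any coupling of $\beta_0$ and $\beta_1$, independent
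of $V$. By Lemma~\ref{lem:lift}, $Z_0:=Vr$ and $Z_1:=Vs$ are admissible in
\eqref{eq:couplings}, so \eqref{eq:lifted} is a coupling of $P_0$ and $P_1$. By
\eqref{eq:isometry}, its block radii are $r$ and $s$, and
$\ip{\pi_jZ_0}{\pi_jZ_1}=r_js_j$. Thus \eqref{eq:cs} is an equality, and the cost
of \eqref{eq:lifted} is exactly \eqref{eq:value}. Taking infima in both
directions proves \eqref{eq:main}, and an optimal $(r,s)$ yields an optimal
$(X_0,X_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
The telescoping, the Cram\'er--Wold argument, and the averaging of eigenvalues
below follow \cite{AR}.

(i) Let $(r,s)$ be a coupling of $\beta_0$ and $\beta_1$, independent of $V$, and
write $r_{1:j}:=(r_1,\ldots,r_j)$. Summation by parts and the triangle inequality
give
\[
\sum_{j}\kappa_j(r_j-s_j)^2
=\sum_{j}(\kappa_j-\kappa_{j+1})\norm{r_{1:j}-s_{1:j}}^2
\geq\sum_{j}(\kappa_j-\kappa_{j+1})\bigl(\norm{r_{1:j}}-\norm{s_{1:j}}\bigr)^2.
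\]
By Section~\ref{app:dirichlet}, $D_1+\cdots+D_j\eqd B_{d_j}$. Hence
$\norm{r_{1:j}}\eqd R_0\sqrt{B_{d_j}}$ and
$\norm{s_{1:j}}\eqd R_1\sqrt{B_{d_j}}$, so the $j$th square on the right has mean
at least $\Delta_{d_j}$. This proves the bound.

For strictness, it suffices to show that $\Delta_{d_1}=0$ implies $\nu_0=\nu_1$.
If $\Delta_{d_1}=0$, then $r_1\eqd s_1$, and so $\pi_1Vr\eqd\pi_1Vs$. By
Lemma~\ref{lem:lift}, $\eta_{\nu_0}$ and $\eta_{\nu_1}$ then have the same
projection onto a line in $E_1$, and by orthogonal invariance onto every line.
The Cram\'er--Wold theorem, which states that these projections determine a law,
gives $\eta_{\nu_0}=\eta_{\nu_1}$ and hence $\nu_0=\nu_1$.

(ii) Form $V$ from the spaces $F_h$, independently of $(r,s)$, and put
$b_h:=\dim F_h$. By Lemma~\ref{lem:lift}, $Z_0:=Vr$ and $Z_1:=Vs$ are admissible
in \eqref{eq:couplings}. Since the $F_h$ are orthogonal and $K$-invariant,
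$\ip{Z_0}{KZ_1}=\sum_hr_hs_h\ip{V_h}{KV_h}$. Moreover,
$\E\ip{V_h}{KV_h}=w_h$, because $b_h\E[V_hV_h^\trans]$ is the orthogonal
projection onto $F_h$. Now \eqref{eq:main} and \eqref{eq:expand} yield
\[
\Gamma\leq2\tr K-2\sum_hw_h\,\E[r_hs_h]=\sum_hw_h\,\E(r_h-s_h)^2,
\]
where the equality uses $\E r_h^2=\E s_h^2=b_h$ and $\sum_hw_hb_h=\tr K$.
\end{proof}

\end{document}
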